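\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{Exceptional domains for Pucci's operators.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemme}[theo]{Lemma}

\def\R{\mathbb{R}}
\def\M{{\cal M}}

\begin{document}
\maketitle

\begin{abstract}
Let $\M$ be one of Pucci's operators, with arbitrary ellipticity constants. A domain is exceptional if it carries a positive solution of $\M(D^2u)=0$ with zero Dirichlet data and constant Neumann data. We construct a family of planar exceptional domains $\Omega_s$, $0\le s\le 1$, made of the exterior of a disc, of periodic domains, and of an analogue of the domain of Hauswirth, H\'elein and Pacard. This answers a question of Birindelli and Demengel. We then prove that, up to similarities, these domains and the half-plane are the only planar exceptional domains which are finitely connected, or periodic, or have an unbounded boundary component. Nothing is assumed on the solution at infinity.
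\end{abstract}

\section{Introduction}
The object of this paper is the overdetermined problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}
|\nabla u|^\alpha\M_{a,A}(D^2u)=0,\quad u>0&\mbox{in }\Omega,\\
u=0,\quad \partial_{\vec n}u=-1&\mbox{on }\partial\Omega,
\end{array}\right.
\end{equation}
where $\Omega\subset\R^2$ is unbounded, $\alpha>-1$, and $\M_{a,A}$ is either $\M^+_{a,A}$ or $\M^-_{a,A}$. When a solution exists, $\Omega$ is called \emph{exceptional}. For all $0<a\le A$ we construct a one-parameter family of exceptional domains $\Omega_s$. We show that if $\Omega$ is exceptional and is finitely connected, or periodic, or has an unbounded boundary component, then
$$\mbox{either}\quad\Omega\ \mbox{is a half-plane}\quad\mbox{or}\quad\Omega\ \mbox{is similar to some}\ \Omega_s .$$

In bounded domains, Serrin's theorem \cite{Se} is now known for Pucci's operators. It was obtained by Birindelli and Demengel \cite{BD} for $a$ close to $A$, by Silvestre and Sirakov \cite{SS} for planar or strictly convex domains, and by Sirakov \cite{Si} in general.

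For unbounded domains the reference point is the Laplacian. Hauswirth, H\'elein and Pacard \cite{HHP} discovered that the ``hairpin'' $\{|x_1|<\frac\pi2+\cosh x_2\}$ is exceptional. Khavinson, Lundberg and Teodorescu \cite{KLT} obtained classification results by complex analysis. Traizet \cite{T} proved that the half-plane, the exterior of a disc and the hairpin are the only finitely connected examples. He also proved that the periodic examples with finitely connected quotient are the half-plane and the rows of hollow vortices of Baker, Saffman and Sheffield \cite{BSS}. His proof turns an exceptional domain into a minimal surface, and then applies the uniqueness theorems of Schoen \cite{Sc} and of Meeks and Wolf \cite{MW}. The periodicity assumption in the latter has recently been removed by Bi \cite{Bi}.

Birindelli and Demengel asked in \cite{BD} whether the hairpin has a counterpart for Pucci's operators. We prove that it has exactly one, and that both of Traizet's theorems remain true. When $a<A$ we have neither a Weierstrass representation nor a variational structure to work with, so the proofs are different. For $a=A$ they give a proof of Traizet's theorems which makes no use of minimal surfaces.

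There are three main ingredients. First, Pucci's equation in the plane is preserved by a Legendre transform, which changes (\ref{P}) into a Robin problem in the unit disc. The domains $\Omega_s$ come from solutions of that problem with two singular points. Second, an unbounded boundary component forces $u$ to behave like $|x_2|$ at infinity, whatever the topology of $\Omega$. This rough information is enough for the moving planes method, if the planes are slightly tilted, a device borrowed from Korevaar, Kusner and Solomon \cite{KKS}. Third, we divide $u$ by a model solution evaluated at a point with the same gradient. In the periodic case the four-vertex theorem gives this quotient more saddle points than the Poincar\'e--Hopf formula allows, unless it is constant. Comparing at points with equal normals and counting indices is an idea that goes back to Alexandrov and Hopf; Mira \cite{Mi} used it for overdetermined problems in topological discs.

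Section 2 contains the statements. In Section 3 we collect the tools and the first properties of exceptional domains. The theorems are proved in Section 4, where the technical proofs come last.

\section{The main results}
We fix $0<a\le A$ and write $\M$ for one of the operators
$$\M^+_{a,A}(X)=A\,{\rm tr}X^+-a\,{\rm tr}X^-,\qquad \M^-_{a,A}(X)=a\,{\rm tr}X^+-A\,{\rm tr}X^- .$$
We set $\omega=A/a$ in the first case and $\omega=a/A$ in the second. A domain is a connected open set $\Omega\ne\R^2$ which, near each boundary point, is one side of a ${\cal C}^{2,h}$ graph, $0<h<1$. Its outer normal is $\vec n$. Solutions of (\ref{P}) are viscosity solutions of class ${\cal C}^1$ up to the boundary. No uniformity is required at infinity.

The exterior $\Omega_0$ of the unit disc is exceptional, with $u_0(x)=\int_1^{|x|}t^{-\omega}dt$. The other members of the family are the following.

\begin{theo}\label{th1}
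For every $s\in(0,1]$ there is an exceptional domain $\Omega_s$ with analytic boundary, symmetric with respect to both axes, whose solution satisfies $u_s(x)=s|x_2|+o(|x|)$ at infinity.
\begin{itemize}
\item If $s<1$, the complement of $\Omega_s$ is a periodic row of disjoint translates of a compact, strictly convex set.
\item If $s=1$, the complement is $\{|x_1|\ge\ell,\ |x_2|\le\varphi(|x_1|)\}$, where $\ell>0$, $\varphi$ is increasing and strictly concave on $[\ell,\infty)$, $\varphi(\ell)=0$, and
$$\varphi'(t)=t^{-1/\omega+o(1)}\quad\mbox{as }t\to\infty .$$
\end{itemize}
\end{theo}

For the classification we distinguish three situations.
\begin{itemize}
\item[{\bf Case 1}] $\partial\Omega$ has an unbounded component.
\item[{\bf Case 2}] $\partial\Omega$ has finitely many components.
\item[{\bf Case 3}] $\Omega$ is invariant under a nonzero translation.
\end{itemize}

\begin{theo}\label{th2}
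Let $\Omega$ be exceptional. In each of these cases, either $\Omega$ is a half-plane, or it is similar to $\Omega_s$ for exactly one $s\in[0,1]$. The solution $u$ is determined by $\Omega$.
\end{theo}

In Cases 1 and 3 there is no finiteness assumption on the topology.

\begin{cor}
Up to similarities, the half-plane and $\Omega_1$ are the only simply connected exceptional domains.
\end{cor}

\begin{rema}
For $a<A$ the shape of $\Omega_1$ distinguishes the two operators. For $\M^+_{a,A}$ the two components of the complement open like $|x_1|^{1-a/A+o(1)}$. For $\M^-_{a,A}$ they stay in a strip. The logarithmic opening found in \cite{HHP} is the borderline case.
\end{rema}

\begin{rema}
In the plane, every uniformly elliptic equation $F(D^2u)=0$ with $F$ positively homogeneous and orthogonally invariant is equivalent to one of Pucci's equations, see (\ref{alg}). The theorems therefore cover all these equations. Taking products with $\R^{N-2}$ gives nontrivial exceptional domains for all such operators in every dimension $N\ge2$.
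\end{rema}

\begin{rema}
One configuration is not treated here: a non periodic domain whose complement consists of infinitely many compact convex sets. We do not know whether it can occur when $a<A$.
\end{rema}

\section{Preliminary results: regularity, convexity and comparison.}
In the definition of viscosity solution of \cite{BD}, only test functions with nonzero gradient are used, so (\ref{P}) does not depend on $\alpha$. By \cite[Lemma 6]{IS} the equation is equivalent to $\M(D^2u)=0$. From now on ``solution'', with no reference to (\ref{P}), means solution of this equation. By the Evans--Krylov theory, solutions of (\ref{P}) are locally ${\cal C}^{2,\gamma}$ up to the boundary \cite{CC,SS2}.

If $\lambda_1\le\lambda_2$ are the eigenvalues of $X$, then
\begin{equation}\label{alg}
\M(X)=0\iff\lambda_1=-\omega\lambda_2 .
\end{equation}
Suppose that $\M(X)=0$ and $X\ne0$. Then $\det X<0$, $|X|\le C|Xe|$ for every unit vector $e$, and $\M(-X^{-1})=0$. Moreover $\M$ is analytic near $X$, and the matrix $\M'(X)$ commutes with $X$.

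Let ${\cal S}$ be the class of viscosity solutions of $\M^-_{a,A}(D^2w)\le0\le\M^+_{a,A}(D^2w)$. It contains differences of solutions. We use freely the strong maximum principle, Harnack's inequality and Hopf's lemma in ${\cal S}$. The last two give
\begin{equation}\label{hopf}
w(y)\le Ct\,|\nabla w(x)|\quad\mbox{if }w\in{\cal S},\ w\ge0\mbox{ in }B_t(y),\ x\in\partial B_t(y),\ w(x)=0 .
\end{equation}
We also use the Phragm\'en--Lindel\"of principle: a nonnegative subsolution of $\M^+_{a,A}$ in a half-plane, which vanishes on the boundary and is $o(|x|)$, is zero. This follows from the usual boundary barrier in large half-discs.

We denote by $D$ the unit disc. We shall need two known results.

\begin{prop}\cite{LT,LZ}\label{obl}
If $B$ is a smooth field of symmetric matrices on $\overline D$ and $g\in{\cal C}^2(\partial D)$, the problem $\M(D^2Z+B)=0$ in $D$, $\partial_{\vec n}Z+Z=g$ on $\partial D$, has a unique classical solution.

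Let $\M(D^2Z)=f$, with $b\cdot\nabla Z+cZ=g$ on a smooth part of the boundary, where $b,c$ are smooth and $b$ is oblique. Locally up to that part, $\|Z\|_{{\cal C}^{1,\gamma}}$ is at most $C(\|Z\|_\infty+\|f\|_\infty+\|g\|_{{\cal C}^2})$. If $f=0$ the same holds for $\|Z\|_{{\cal C}^{2,\gamma}}$.
\end{prop}

\begin{prop}\cite[Theorem 4]{ASS}\label{liou}
A solution in $\R^2\setminus\{0\}$ which is bounded on one side near $0$, and on one side near infinity, is radial.
\end{prop}

We call \emph{quasiregular} a continuous $W^{1,2}_{loc}$ map $F$ with $|DF|^2\le-k\det DF$ for some constant $k$; thus our maps reverse orientation. This class is closed under locally uniform limits with $k$ fixed. A nonconstant such map is locally of the form $\overline{\phi\circ\chi}$, with $\phi$ holomorphic and $\chi$ quasiconformal \cite{AIM}. Hence it is open and discrete, its components satisfy the strong maximum principle, and its bounded isolated singularities are removable.

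If $w\in{\cal S}\cap{\cal C}^2$, then $\nabla w$ is quasiregular with $k=k(A/a)$, and $|\nabla w(y)|\le Cr^{-1}\sup_{B_r(y)}|w|$, see \cite[Chapter 12]{GT}. To a solution $V(p)$ we always associate the function
$$U=V-p\cdot\nabla V .$$
Both $\partial_eV$ and $U=\frac{d}{dt}\big|_{t=1}\,tV(\cdot/t)$ are ${\cal C}^1$ limits of multiples of differences of solutions. So they belong to ${\cal S}$ and have the two properties just mentioned. Note also that
\begin{equation}\label{DU}
\nabla U=-D^2V\,p,\qquad |p|\,|D^2V|\le C|\nabla U| .
\end{equation}

\begin{lemme}\label{plane}
(i) If $u$ is a solution and $\nabla u$ is injective, then $D^2u$ never vanishes.

(ii) Let $q\in\partial D$, $r\le1/4$, and let $V$ be a solution in $D\cap B_{4r}(q)$ with $U>0$ there and $U=0$ on $\partial D$. Then $U+r|\nabla U|\le C\,U((1-r)q)$ in $D\cap B_r(q)$.
\end{lemme}

\noindent{\em Proof.} (i) A zero of $D^2u$ is an isolated zero of $\nabla\partial_1u$, of index $j\le-1$. Let $\tau$ be the tangent to a small circle around it. Since $\det D^2u<0$ on the circle, $D^2u\,\tau$ has winding number $j-1\le-2$. This is the tangent of the image of the circle by $\nabla u$, which therefore is not a simple curve.

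(ii) Harnack chains give $U(p)\le C\,U((1-r)q)\,(r/(1-|p|))^{k}$ in $D\cap B_{3r}(q)$, for some $k$. Extended by zero, $U$ is a subsolution of $\M^+_{a,A}$. The local maximum principle \cite[Theorem 4.8]{CC}, with an exponent less than $1/k$, bounds $U$ in $B_{2r}(q)$. A barrier and the interior gradient estimate then bound $\nabla U$.\hfill$\Box$

\medskip
From now on solutions of (\ref{P}) are extended by zero; they are then subsolutions in $\R^2$. The components of $\R^2\setminus\Omega$ are called \emph{obstacles}. They form a locally finite family. The next result is well known for the Laplacian, see \cite{T}.

\begin{prop}\label{conv}
Let $\Omega$ be exceptional and not a half-plane. Then $|\nabla u|<1$ in $\Omega$, and the obstacles are convex with curvature $\kappa>0$. On $\partial\Omega$, the tangent and the normal are eigenvectors of $D^2u$, with eigenvalues $\kappa$ and $-\omega\kappa$.
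\end{prop}

\noindent{\em Proof.} By (\ref{hopf}), $u\le C\,{\rm dist}(\cdot,\partial\Omega)$, so $\Lambda=\sup|\nabla u|$ is finite. Suppose that $\Lambda>1$, and consider the largest discs in $\Omega$ centered at the points of a maximizing sequence. After similarities we get $\Lambda$-Lipschitz solutions $v_k$ of (\ref{P}), positive in $B=B_1(e_2)$, with $v_k(0)=0$ and $|\nabla v_k(e_2)|\to\Lambda$. A subsequence converges uniformly in $\overline B$. By the strong maximum principle for a derivative, the limit is affine, hence equal to $\Lambda x_2$.

Fix $1<\Lambda'<\Lambda$. Choose $c$ so large that $b=\Lambda'x_2-\Lambda x_1^2+cx_2^2$ is a subsolution, and then $\delta<1$ with $\Lambda'+c\delta<\Lambda$. On $\partial B\cap\{x_2\le\delta\}$ we have $x_2\le x_1^2$, so $b\le0$. On $B\cap\{x_2=\delta\}$ we have $b\le v_k$ for large $k$. Thus $b\le v_k$ in $B\cap\{x_2<\delta\}$ and $1=\partial_2v_k(0)\ge\Lambda'$, a contradiction.

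So $|\nabla u|\le1$. Equality at an interior point would make $u$ affine and $\Omega$ a half-plane. Let $x\in\partial\Omega$, $\nu=\nabla u(x)$, and let $\tau$ be the tangent. Hopf's lemma for $1-\partial_\nu u$ gives $\partial_{\nu\nu}u(x)<0$. Differentiating the boundary conditions gives $\partial_{\nu\tau}u=0$ and $\partial_{\tau\tau}u=\kappa$, and we conclude by (\ref{alg}). The obstacles are closed, connected and locally convex, hence convex.\hfill$\Box$

\begin{lemme}\label{contact}
Let $u,\tilde u$ solve (\ref{P}) in $\Omega,\tilde\Omega$. Suppose that $\Omega$ and $\tilde\Omega$ coincide near a common boundary point, or that $u\le\tilde u$ near some $x_0\in\overline\Omega$ with equality at $x_0$. Then $u\equiv\tilde u$ in $\R^2$.
\end{lemme}

\noindent{\em Proof.} In the first case $\nabla(u-\tilde u)$ is Lipschitz and quasiregular in a full neighborhood of the point, and vanishes on an open set. So it vanishes in the neighborhood. In the second case we apply the strong maximum principle if $x_0\in\Omega$. If $x_0\in\partial\Omega$, the two normals agree, hence so do the gradients, and we apply Hopf's lemma.

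In all cases $u=\tilde u$ on an open subset of $\Omega\cap\tilde\Omega$. By quasiregularity they agree on a component $O$ of $\Omega\cap\tilde\Omega$. Both then vanish on $\partial O$, so $O=\Omega=\tilde\Omega$.\hfill$\Box$

\medskip
Given a unit vector $e$, let $H_\lambda=\{x\cdot e>\lambda\}$ and let $u^\lambda$ be the reflection of $u$ in $\partial H_\lambda$. We consider the property
$$(P_\lambda)\qquad\qquad u\le u^\lambda\quad\mbox{in }H_\lambda .$$

\begin{lemme}\label{crit}
Let $\Omega$ be exceptional and not a half-plane. Suppose that $(P_\lambda)$ holds, and that for some $\lambda_k\to\lambda$ the property $(P_{\lambda_k})$ fails at a point $x_k$, with $(x_k)$ bounded. Then $u\equiv u^\lambda$.
\end{lemme}

\noindent{\em Proof.} Otherwise $w=u^\lambda-u>0$ in $\overline\Omega\cap H_\lambda$ by Lemma \ref{contact}, and we may assume that $x_k\to x_0\in\overline\Omega\cap\partial H_\lambda$. Between $x_k$ and its reflection there is a point of $\Omega$ where $\partial_eu>0$. So $\partial_eu(x_0)\ge0$, and $(P_\lambda)$ forces $\partial_eu(x_0)=0$. By Hopf's lemma, $x_0\in\partial\Omega$.

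We now argue as in \cite{BD,SS}. By Proposition \ref{conv}, $D^2u(x_0)$ is invertible and diagonal in the basis $(e,-\vec n)$. Hence $w=O(|x-x_0|^{2+\gamma})$ in every closed sector strictly inside the quadrant spanned by these vectors. There $w$ solves a linear equation $a_{ij}\partial_{ij}w=0$ whose coefficients tend at $x_0$ to a diagonal matrix. We make this matrix the identity by rescaling the two axes.

Take $2<k<\mu<2+\gamma$ and polar coordinates at $x_0$, with $\theta$ measured from the bisector. For small $\delta>0$, the function $b=r^\mu(\cos k\theta+\delta)$ is positive in a sector strictly inside the quadrant and vanishes on its sides. In this sector $\Delta b\ge k^2\delta r^{\mu-2}$, so $a_{ij}\partial_{ij}b\ge0$ near $x_0$. Therefore $w\ge cb$ near $x_0$ with $c>0$, which contradicts $\mu<2+\gamma$.\hfill$\Box$

\medskip
We close the section with the \emph{Legendre transform}. Where $D^2u\neq0$, take $p=-\nabla u(x)$ as a local coordinate and set $V(p)=u(x)+x\cdot p$. Then
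\begin{equation}\label{leg}
x=\nabla V(p),\qquad u(x)=U(p),\qquad D^2V=-(D^2u)^{-1}.
\end{equation}
So $V$ is again a solution, and the two boundary conditions in (\ref{P}) become
$$U=V-\partial_{\vec n}V=0\quad\mbox{on }\partial D .$$
Conversely, (\ref{leg}) recovers $u$ from $V$. On $\partial D$, by (\ref{DU}), $p$ is an eigenvector of $D^2V$, with eigenvalue
\begin{equation}\label{beta}
\beta:=-\partial_{\vec n}U=\frac1{\omega\kappa}.
\end{equation}
Where $D^2V\ne0$, the function $V$ solves an analytic elliptic equation with an analytic oblique condition. It is therefore analytic, up to and across $\partial D$ \cite{Mo}.

\section{Proofs of the main results}
Let $D^+=D\cap\{p_1>0\}$ and $Q=D^+\cap\{p_2>0\}$. The construction rests on two lemmas, whose proofs are given at the end of the section.

\begin{lemme}\label{exist}
For $s\in(0,1]$ there is a solution $V\in{\cal C}^2(\overline{D^+}\setminus\{\pm se_2\})$, even in $p_2$, such that:
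\begin{itemize}
\item $U>0$ for $|p|<1$ and $U=0$ for $|p|=1$;
\item $\partial_1V(0,p_2)$ vanishes for $|p_2|<s$ and is constant for $s<|p_2|\le1$;
\item $\partial_{12}V\ge0$ in $Q$.
\end{itemize}
\end{lemme}

\begin{lemme}\label{sing}
Let $V\in{\cal C}^2(\overline D\setminus\{\pm e_2\})$ be a solution, even in $p_1$, with $p_1\partial_1V\ge0$, $U>0$ in $D$ and $U=0$ on $\partial D\setminus\{\pm e_2\}$. Let $q=\pm e_2$ and $\mu(r)=U((1-r)q)$. Then, as $r=|p-q|\to0$,
$$\mu(r)=r^{-\omega+o(1)},\qquad U=(1+o(1))\,\mu(r)\frac{1-|p|}r,\qquad\partial_1V=\mu(r)\Big(\frac{p_1}r+o(1)\Big),$$
and $|\nabla V|\to\infty$.
\end{lemme}

\noindent{\bf Proof of Theorem \ref{th1}.} Let $V$ be given by Lemma \ref{exist}.

\medskip
{\bf Step 1. Signs.} On the circular arc, $\beta=-\partial_{\vec n}U>0$ by Hopf's lemma. When $s<1$ this includes the point $e_2$, by reflection in $\{p_1=0\}$. The tangential eigenvalue of $D^2V$ is then $-\omega\beta$. So at $p=(\cos\theta,\sin\theta)$,
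\begin{equation}\label{arc}
\partial_{12}V=(1+\omega)\beta\,p_1p_2,\qquad\frac d{d\theta}\nabla V=\omega\beta\,(\sin\theta,-\cos\theta).
\end{equation}
By the strong maximum principle, $\partial_{12}V>0$ in $Q$.

By (\ref{arc}), $\partial_2V<0$ on the arc of $\partial Q$. Since $\partial_2V$ increases with $p_1$, it is negative in $Q$. It vanishes on the horizontal radius, where Hopf's lemma gives $\partial_{22}V<0$ (at the origin, reflect in $\{p_1=0\}$). There $\partial_{12}V=0$, so $\partial_{11}V>0$ by (\ref{alg}). In particular $\ell:=\partial_1V(e_1)>0$.

Since $\partial_1V$ increases with $p_2$, we get $0<\partial_1V<L$ in $Q$, where $L$ is the supremum of $\partial_1V$ on the arc. If $s<1$, $L$ is the constant of Lemma \ref{exist}. On the vertical radius $\partial_{12}V=0$, and Hopf's lemma gives
$$\partial_{11}V>0>\partial_{22}V\ \mbox{ for }p_2<s,\qquad\partial_{11}V<0<\partial_{22}V\ \mbox{ for }p_2>s .$$
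Thus $D^2V$ is invertible on $\overline Q\setminus\{se_2\}$.

\medskip
{\bf Step 2. $|\nabla V|\to\infty$ at $se_2$.} If $s=1$, this is Lemma \ref{sing} for the even extension of $V$, which also gives $L=\infty$.

Let $s<1$ and $r=|p-se_2|$. The function $\partial_1V$ is bounded, with boundary values $0$ and $L$ on the two sides of $se_2$. The gradient estimate and a barrier give $|D^2V|\le C|\nabla\partial_1V|\le C/r$. So on each small half-circle centered at $se_2$ there is a point with $p_1\ge cr$ and $\partial_1V\ge L/2$. Harnack's inequality and (\ref{hopf}) give
$$-\partial_{22}V=\omega\,\partial_{11}V\ge c/r\quad\mbox{at }(0,s-r).$$
We integrate along the axis and then along half-circles, using (\ref{DU}). We get $\partial_2V\to-\infty$ and
\begin{equation}\label{log}
U\to+\infty,\qquad|\nabla U|\le C/r\qquad\mbox{as }r\to0 .
\end{equation}

{\bf Step 3. The domain.} By (\ref{arc}), $\nabla V$ maps the arc of $\partial Q$ onto a graph $x_2=-\varphi(x_1)$ over the interval from $\ell$ to $L$, with $\varphi'=\cot\theta$. Set $\varphi=0$ on $[0,\ell]$. By Steps 1 and 2, $\nabla V$ is proper on $\overline Q\setminus\{se_2\}$ and maps $\partial Q\setminus\{se_2\}$ homeomorphically onto the boundary of
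$$O=\{0<x_1<L,\ x_2<-\varphi(x_1)\}.$$
The number of preimages in $Q$ is constant on each side of $\partial O$. It is zero outside $\overline O$, because $\partial_2V<0$. As $\nabla V$ is open, it is a proper local diffeomorphism from $Q$ to the simply connected set $O$, hence a diffeomorphism.

Define $u_s$ in $\overline O$ by (\ref{leg}). It is a positive solution with $\nabla u_s=-p$. It satisfies the boundary conditions of (\ref{P}) on the curved part of $\partial O$, and its normal derivative vanishes on the straight parts. Even reflections in the lines $x_2=0$, $x_1=0$ and, when $s<1$, $x_1\in L\mathbb Z$, produce $\Omega_s$ and $u_s$. The behavior of $u_s$ at infinity follows from $p\to se_2$. If $s=1$, on the arc we have $x_1=r^{-\omega+o(1)}$ by Lemma \ref{sing}, and $\varphi'=\cot\theta\sim r$. This gives the asymptotics of $\varphi'$.\hfill$\Box$

\bigskip
Let $U_s$ be the extension to $\overline D\setminus\{\pm se_2\}$, even in both variables, of the function $U$ just used. Thus $u_s=U_s(-\nabla u_s)$. The classification depends on the next two propositions, whose proofs are also postponed.

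\begin{prop}\label{unb}
Let $\Omega$ be exceptional, not a half-plane, with an unbounded obstacle $K$. Then, in suitable coordinates, $u$ is even in $x_1$ and $x_1\partial_1u\le0$. The only obstacles are $K\subset\{x_1>0\}$ and its mirror image, and $\nabla u$ tends to $e_2$ and $-e_2$ at the two ends of $\overline\Omega$.
\end{prop}

\begin{prop}\label{quot}
Let $\Omega$ be exceptional and not a half-plane, let $s\in(0,1]$, and suppose that $\Omega$ is not similar to $\Omega_s$. Then
$$R=\frac u{U_s(-\nabla u)}$$
is positive and ${\cal C}^1$ on $\overline\Omega\cap\{\nabla u\ne\pm se_2\}$, and has the following properties.

(i) On $\partial\Omega$, $\nabla R$ is tangent and $R=\kappa_s/\kappa$, where $\kappa_s$ is the curvature of $\partial\Omega_s$ at a point with the same normal.

(ii) The zeros of $\nabla R$ are isolated and have negative index; at boundary points the index is computed after even reflection. In particular $R$ has no local extremum, even on $\partial\Omega$.

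(iii) Each zero of $\nabla u$ is a zero of $\nabla R$, and there the index of $\nabla R$ is at most that of $\nabla u$.
\end{prop}

We shall use it in the following way. Let $\Sigma$ be a compact surface obtained by adding its ends to $\overline\Omega$, or to a quotient of $\overline\Omega$. Let $\widehat\Sigma$ be the double of $\Sigma$. Then $R$ is defined on $\widehat\Sigma\setminus E$, where $E$ consists of the ends and of the points where $\nabla u=\pm se_2$.

Suppose that $E$ is finite, and that $R$ extends continuously, with values in $[0,\infty]$, with a strict local extremum at each point of $E$. Since $R$ has countably many critical values, each point of $E$ lies in an arbitrarily small disc bounded by a regular level curve. The Poincar\'e--Hopf formula outside these discs reads
\begin{equation}\label{PH}
\sum{\rm ind}\,\nabla R=\chi(\widehat\Sigma)-\#E .
\end{equation}

\noindent{\bf Proof of Theorem \ref{th2}.} By Lemma \ref{contact}, $u$ is determined by $\Omega$. The domains $\Omega_s$ are pairwise non similar, since $s=\limsup_{|x|\to\infty}u_s(x)/|x|$. Assume that $\Omega$ is not a half-plane.

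\medskip
{\bf Proof in Case 1.} We apply Proposition \ref{unb}. With its two ends, $\overline\Omega$ is a closed disc $\Sigma$. The map $p=-\nabla u$ is continuous from $\Sigma$ to $\overline D$ and is a homeomorphism between the boundaries. Being quasiregular, it is a homeomorphism. By Lemma \ref{plane}(i), the Legendre transform of $u$ is defined on all of $\overline D\setminus\{\pm e_2\}$. It satisfies the hypotheses of Lemma \ref{sing}.

Suppose that $\Omega$ is not similar to $\Omega_1$, and let $R=U/U_1$. By Lemma \ref{sing}, the oscillation of $\log R$ on the arc $\{|p-q|=r\}$, $q=\pm e_2$, tends to $0$ with $r$. In the region between two such arcs, $R$ attains its extrema on the arcs. So $R$ has a limit in $[0,\infty]$ at each end.

As $R$ has no other local extrema, one end is a strict maximum and the other a strict minimum. Since $\widehat\Sigma$ is a sphere, the right side of (\ref{PH}) is $0$. But all the indices are negative, and there is a zero at $p=0$. This is a contradiction.

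\medskip
In the two remaining cases we may now assume that all the obstacles are compact. We begin with a common observation.

\medskip
{\bf Claim.} {\em Let $e$ be a unit vector, orthogonal to the period in Case 3. Suppose that, for every $\lambda$, the set $\{u=0\}\setminus H_\lambda$ is bounded (modulo the period in Case 3) and $(u-u^\lambda)^+=o(|x|)$ in $H_\lambda$. Then $u\equiv u^\lambda$ for some $\lambda$.}

\medskip
Let $Z_\lambda=H_\lambda\cap\{u^\lambda=0\}$. If $u\le u^\lambda$ on $Z_\lambda$, then $(u-u^\lambda)^+$ is a subsolution of $\M^+_{a,A}$ in $H_\lambda$, and $(P_\lambda)$ holds by the Phragm\'en--Lindel\"of principle. So $(P_\lambda)$ holds for $\lambda$ near $-\infty$, where $Z_\lambda$ is empty. If it fails, it fails at a point of $Z_\lambda$. It cannot hold for all $\lambda$, since $u$ would be monotone in the direction $e$ and the obstacles would be unbounded. Lemma \ref{crit}, applied at the infimum of the values for which it fails, proves the claim.

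\medskip
{\bf Proof in Case 2.} The map $\nabla u$ is bounded and quasiregular near infinity, so it has a limit there. The limit is $0$ because $u\ge0$. Thus $u=o(|x|)$ and the claim applies in every direction. All the axes of symmetry pass through the barycenter of $\R^2\setminus\Omega$, so this set is invariant under rotations. Its components being convex, it is a disc.

\medskip
{\bf Proof in Case 3.} Let $Te_1$ be a period. By Lemma \ref{contact}, $u$ is periodic.

{\bf Step 1. The ends.} Comparison with affine functions in strips shows that $N(t)=\max u(\cdot,t)$ is convex. It is nonnegative, and not constant by the strong maximum principle. Also $N(x_2)-T\le u(x)\le N(x_2)$. Let $s_\pm$ be the limits of $N(t)/|t|$ at $\pm\infty$. After a reflection we have $s_-\ge s_+$ and $s_->0$. The claim then applies with $e=e_2$. So we may assume that $u$ is even in $x_2$, and $s_+=s_-=:s>0$.

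The obstacles therefore lie in a strip, and there is a finite number $m\ge1$ of them modulo the period. Adding two ends to the quotient of $\overline\Omega$ we obtain a surface $\Sigma$ with $\chi(\Sigma)=2-m$. The bounded quasiregular map $p=-\nabla u$ extends to the ends, with values $\mp se_2$. Since it is open, $s<1$.

The map $p:\Sigma\to\overline D$ sends the interior into $D$ and each boundary curve homeomorphically onto $\partial D$. It is thus a branched covering with $m$ sheets. Consequently $p^{-1}(\{\pm se_2\})$ has at most $2m$ points, \emph{the two ends included}, and the indices of the zeros of $\nabla u$ add up to $-m$.

{\bf Step 2. The singular points of $R$.} Suppose that $\Omega$ is not similar to $\Omega_s$, and consider $R=u/U_s(p)$. By (\ref{log}), $R\to0$ at the points of $\Omega$ where $p=\pm se_2$. These are strict minima.

Near an end, write $p\pm se_2=\overline{\phi\circ\chi}$. Quasiconformal maps have bounded distortion of circles, so the values of $|p\pm se_2|$ on the circle $\{x_2=\pm t\}$ are uniformly comparable. By (\ref{log}), $U_s(p)$ has bounded oscillation on that circle and tends to infinity with $t$. The same is true for $u$. So the oscillation of $\log R$ on the circle tends to $0$.

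Now $R$ is even in $x_2$ and has no local maximum, so $\max_{x_2=t}R=\max_{|x_2|\le t}R$ for large $t$. Hence $R$ tends to $\sup R$ at both ends, which are strict maxima.

{\bf Step 3. The count.} Parametrize the boundary of an obstacle by the angle $\theta$ of its normal. Since the curves are closed, $1/\kappa$ and $1/\kappa_s$ are orthogonal to $\cos\theta$ and $\sin\theta$. Choose $t$ such that $1/\kappa-t/\kappa_s$ also has mean zero. This function is not identically zero, by Proposition \ref{quot}(i) and (ii). As in the four-vertex theorem, it changes sign at least four times: otherwise it would have the sign of some $c_0+c_1\cos\theta+c_2\sin\theta$, to which it is orthogonal.

So $R=\kappa_s/\kappa$ has at least four critical points along each boundary curve. They are zeros of $\nabla R$, and together they contribute at most $-4m$ to the sum in (\ref{PH}). The zeros of $\nabla u$ contribute at most $-m$ in each half of $\widehat\Sigma$. All other indices are negative, and $\#E\le4m$. Therefore
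$$-6m\ \ge\ \sum{\rm ind}\,\nabla R\ =\ 2(2-m)-\#E\ \ge\ 4-6m .$$
This contradiction ends the proof.\hfill$\Box$

\bigskip
It remains to prove the four technical results.

\medskip
\noindent{\em Proof of Proposition \ref{quot}.} Suppose first that $D^2u(x_0)=0$. Such points are isolated and lie in $\Omega$. We have
$$\nabla R=\frac{\nabla u}{U_s}+\frac u{U_s^2}\,D^2u\,\nabla U_s(p),$$
and locally $|\nabla U_s(p)|\le C|p|=C|\nabla u|$ by (\ref{DU}). So $U_s\nabla R=\nabla u+o(|\nabla u|)$ near $x_0$. Hence $x_0$ is a zero of $\nabla R$ if and only if it is a zero of $\nabla u$. In that case it is isolated, with the same negative index.

Near any other point we use the coordinate $p$. Let $V$ and $\tilde V$ be the Legendre transforms of $u$ and $u_s$ near $p_0\in\overline D$. Then $R=U/U_s$ is analytic. This holds also across $\partial D$, where both functions vanish to first order and where $R=\kappa_s/\kappa$ by (\ref{beta}).

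If $R$ were constant on an open set, it would be equal to a constant $t$ everywhere. An arc of $\partial\Omega$ would then be a translate of an arc of $\partial(t\Omega_s)$, with the same normals, and $\Omega$ would be similar to $\Omega_s$ by Lemma \ref{contact}. So $R$ is nowhere locally constant.

Let $t=R(p_0)$, $w=V-t\tilde V$ and
$$Y=w-p\cdot\nabla w=(R-t)\,U_s .$$
Then $Y(p_0)=0$ and $Y\not\equiv0$, so $w$ is not affine. Let $P$ be the first nonzero homogeneous term of degree $n\ge2$ in the expansion of $w$ at $p_0$. If $n=2$, $D^2P$ is a difference of two zeros of $\M$, so $\det D^2P<0$. If $n\ge3$, then $X:=D^2V(p_0)=tD^2\tilde V(p_0)$, and subtracting the equations gives ${\rm tr}(\M'(X)D^2P)=0$. In both cases $P$ is harmonic in suitable linear coordinates.

The leading term of $Y$ is $-p_0\cdot\nabla P$ if $p_0\ne0$, and $(1-n)P$ if $p_0=0$. It is a nonzero homogeneous harmonic polynomial in those coordinates, hence a product of pairwise non proportional real linear forms.

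If $p_0\in D$, the leading term of $R-t$ is therefore a product of $k\ge1$ such forms, and $k\ge2$ if $p_0=0$.

If $p_0\in\partial D$, then $Y$ vanishes to order at least two, so $n\ge3$. The leading term of $Y$ vanishes on the tangent line, and $\M'(X)$ is diagonal in the basis formed by the tangent and the normal. By Schwarz reflection this term is odd in the normal variable. Dividing by $U_s$, we see that the leading term of $R-t$ is a product of $k\ge1$ such forms and is even in the normal variable. Hence $\nabla R$ is tangent to $\partial D$. It is also tangent to $\partial\Omega$ in the variable $x$, because the normal is an eigenvector of $D^2u$.

In all cases $p_0$ is a regular point if $k=1$, and an isolated zero of index $1-k$ if $k\ge2$. Finally, an isolated critical point which is a local extremum has index $1$, so there is none.\hfill$\Box$

\bigskip
\noindent{\em Proof of Proposition \ref{unb}.} The curve $\partial K$ has total curvature in $(0,\pi]$. So $\nu=\nabla u$ has two distinct limits $e^+$ and $e^-$ at its two ends. Let $K'$ be the union of the other obstacles, a closed set, and let $d={\rm dist}(\cdot,K)$.

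\medskip
{\bf Step 1.} {\em Let $x_k\in\partial K$ go to infinity along an end with limit normal $e$, and let $r_k>0$ satisfy $B_{r_k}(x_k)\cap K'=\emptyset$. Then $v_k(z)=u(x_k+r_kz)/r_k$ converges to $z\cdot e$, locally uniformly in $\{z\cdot e\ge0\}$ and in ${\cal C}^1_{loc}(\{z\cdot e>0\})$.}

The arc of length $r_k/4$ which starts at $x_k$ and goes towards the end has total curvature $o(1)$. It contains a point $x_k'$ with $r_k\kappa(x_k')\to0$. Let $\nu_k=\nu(x_k')$. For $t\le r_k/4$ the disc $B_t(x_k'+t\nu_k)$ lies in $\Omega$, and (\ref{hopf}) gives
$$1-\partial_{\nu_k}u(x_k'+t\nu_k)\le Cr_k\kappa(x_k')\to0 .$$
Let $v$ be a limit of the $v_k$. It is $1$-Lipschitz, it is a solution where it is positive, and $v(z'+te)=t$ for $0\le t\le1/4$ and some $z'\perp e$. By the strong maximum principle for $\partial_ev$, we have $v=z\cdot e$ on a component of $\{v>0\}$. That component must be the whole half-plane.

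\medskip
{\bf Step 2.} {\em There is $c>0$ such that $d(y)\ge c|y|$ for all large $y\in K'$.}

Otherwise there are $y_k\in K'$ with $|y_k|\to\infty$ and $d(y_k)=o(|y_k|)$. As long as some $y\in K'$ satisfies $|y-y_k|\le2d(y_k)$ and $d(y)<d(y_k)/2$, replace $y_k$ by $y$. The total displacement is at most four times the initial distance. The process stops, because $K$ and $K'$ are closed and disjoint.

Let $x_k$ be the projection of the final $y_k$ on $K$, and $r_k=d(y_k)/2$. Then $B_{r_k}(x_k)\cap K'=\emptyset$, while $v_k(2\nu(x_k))=0$. This contradicts Step 1.

\medskip
{\bf Step 3. Behavior at infinity.} By Step 2 we can take $r_k=c'|x_k|$ in Step 1, for a small $c'>0$. Since $x_k\cdot e=o(|x_k|)$, we obtain $u(\rho z)/\rho\to z\cdot e^\pm$ in $\{z\cdot e^\pm\ge0\}$ as $\rho\to\infty$. The two open half-planes must be disjoint, so $e^-=-e^+$.

Choose coordinates in which $e^\pm=\pm e_2$ and the half-axis $\{x_1\ge0,\ x_2=0\}$ is interior to $K$. Every ray in $K$ then has direction $e_1$. We have proved that, at infinity,
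\begin{equation}\label{down}
u=|x_2|+o(|x|),\qquad\nabla u\to\pm e_2\ \mbox{ in every cone }\{\pm x_2\ge c|x|\}.
\end{equation}
If $y_k\notin K$ goes to infinity with $y_k/|y_k|\to e_1$, then $d(y_k)=o(|y_k|)$. So $y_k\notin K'$ for large $k$, and Step 1 applies at the projection of $y_k$, with $r_k=d(y_k)$. It shows that $\nabla u(y_k)$ approaches $e_2$ above $K$ and $-e_2$ below. Hence, for $\rho_0$ large, the set
$$G=\{|x|\ge\rho_0,\ x_1\ge-|x_2|\}$$
does not meet $K'$, and
\begin{equation}\label{good}
|\nabla u\mp e_2|\le1/4\quad\mbox{in }G\cap\overline\Omega\cap\{\pm x_2>0\}.
\end{equation}

{\bf Step 4.} {\em In the direction $e=e_1$, $(P_\lambda)$ holds for $\lambda\ge\rho_0$. If $\lambda$ stays in a bounded set and $(P_\lambda)$ fails, then it fails at a point of a fixed bounded set.}

Choose $\rho\ge0$ with $\overline{H_\lambda}\setminus B_\rho(\lambda e_1)\subset G$. We take $\rho=0$ if $\lambda\ge\rho_0$, and $\rho$ locally bounded in $\lambda$ in general. Suppose that $(P_\lambda)$ fails at a point $\bar x$ with $|\bar x-\lambda e_1|>\rho$. Then $\bar x_2\ne0$, say $\bar x_2>0$. For small $\epsilon>0$ set
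$$\xi=(\cos\epsilon,-\sin\epsilon),\qquad\eta=(\sin\epsilon,\cos\epsilon),\qquad\sigma(x)=(x-\lambda e_1)\cdot\xi,$$
$$S=\{\sigma\ge0,\ x_2\ge0,\ |x-\lambda e_1|\ge\rho\}\subset G,\qquad g_t(x)=x-2\sigma(x)\xi+t\eta .$$
The maps $g_t$ are isometries. We have $S+t\eta\subset S$ for $t\ge0$. By (\ref{good}), $t\mapsto u(x+t\eta)$ is strictly increasing for $x\in S\cap\overline\Omega$.

For fixed $\epsilon$ we claim that
\begin{equation}\label{far}
u(x)<u(g_tx)\quad\mbox{if }x\in S,\ t>0\mbox{ and }|x|+t\mbox{ is large.}
\end{equation}
Indeed, let $b=2\sigma(x)+t$. The vector $g_tx-x$ has length at most $b$ and vertical component at least $b\sin\epsilon$. If $b\ge|x|/10$, (\ref{far}) follows from the first part of (\ref{down}). Otherwise the segment from $x$ to $g_tx$ lies far away in the cone $\{y_2\ge|y|/2\}$, and (\ref{far}) follows from the second part.

There is $t_0>0$ such that $\bar x\in S$ and $u(\bar x)>u(g_{t_0}\bar x)$ for all small $\epsilon$. Let $t_\epsilon\ge t_0$ be the supremum of the $t$ for which $u>u\circ g_t$ somewhere in $S$. By (\ref{far}), $t_\epsilon$ is finite, and $u\le u\circ g_{t_\epsilon}$ in $S$ with equality at some $x_\epsilon\in S\cap\overline\Omega$.

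By Lemma \ref{contact} and (\ref{far}), $x_\epsilon$ is not interior to $S$. It is not on $\{\sigma=0\}$, by monotonicity along $\eta$. It is not on $\{x_2=0\}$, since that part of $S$ is interior to $K$. If $\rho=0$ this is a contradiction. If $\rho>0$, then $|x_\epsilon-\lambda e_1|=\rho$, and by (\ref{down}) $t_\epsilon$ is bounded in terms of $\rho$ and $|\lambda|$.

Letting $\epsilon\to0$, we find $x\in G\cap\overline\Omega\cap\overline{H_\lambda}$ with $x_2>0$, and $t\ge t_0$, both bounded in the same way, such that
$$u^\lambda(x+te_2)=u(x)<u(x+te_2).$$
So $(P_\lambda)$ fails at $x+te_2$.

\medskip
{\bf Step 5. Conclusion.} Let $\lambda^\star=\inf\{\lambda:\ (P_{\lambda'})\mbox{ holds for all }\lambda'\ge\lambda\}$. The function $u$ is nonincreasing in $x_1$ for $x_1\ge\lambda^\star$. An obstacle which meets this region contains a ray of direction $e_1$. It therefore meets $G$, and is equal to $K$.

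If $\lambda^\star=-\infty$, then $K$ is the only obstacle. By (\ref{down}), $|x_2|$ is then a limit of solutions near $-e_1$, which is absurd. So $\lambda^\star$ is finite, and $u\equiv u^{\lambda^\star}$ by Step 4 and Lemma \ref{crit}.

The mirror image of $K$ is an obstacle different from $K$, since it contains a ray of direction $-e_1$. There is no other, because every obstacle or its mirror image meets $\{x_1\ge\lambda^\star\}$. The limits of $\nabla u$ follow from Step 3 and the symmetry. It only remains to translate $\lambda^\star$ to $0$.\hfill$\Box$

\bigskip
\noindent{\em Proof of Lemma \ref{exist}.} Let $0<s_1<s_2<1$. Let $\psi$ be smooth and nondecreasing, with $\psi=0$ on $[0,s_1]$ and $\psi=1$ on $[s_2,\infty)$.

\medskip
{\bf Step 1. A regularized problem.} We look for a solution $V\in{\cal C}^2(\overline{D^+})$, even in $p_2$, with $U=0$ on the arc and $\partial_1V=\psi(|p_2|)$ on the diameter.

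Let $b=p_1\psi(|p|)$ and $B_\delta=\tanh(p_1/\delta)D^2b$, which vanishes near $\partial D$. For $\sigma\in[0,1]$ let $\M_\sigma=(1-\sigma){\rm tr}+\sigma\M$, which is again a Pucci operator. Consider, among functions even in both variables, the problem
\begin{equation}\label{Z}
\M_\sigma(D^2Z+B_\delta)=0\ \mbox{ in }D,\qquad\partial_{\vec n}Z=Z\ \mbox{ on }\partial D .
\end{equation}
The function $\M_\sigma(D^2Z)$ is bounded independently of $\sigma$ and $\delta$, and vanishes near $\partial D$. By Proposition \ref{obl} and the interior estimates, the norms of $Z$ in ${\cal C}^{1,\gamma}(\overline D)$, and in ${\cal C}^{2,\gamma}$ near $\partial D$, are at most $C(1+\|Z\|_\infty)$.

Moreover $\|Z\|_\infty$ is bounded independently of $\sigma$ and $\delta$. If not, a sequence $Z/\|Z\|_\infty$ converges to a nonzero even function $W$ with $\M_\sigma(D^2W)=0$ for some $\sigma$, and $W-p\cdot\nabla W=0$ on $\partial D$. By the maximum principle $W-p\cdot\nabla W\equiv0$. So $W$ is homogeneous of degree one and ${\cal C}^1$, hence linear. Being even it is zero, a contradiction.

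For $g\in{\cal C}^2(\partial D)$, even in both variables, let $T_\sigma g$ be the trace of the solution of the equation in (\ref{Z}) with $\partial_{\vec n}Z+Z=2g$. It has the same symmetries, by uniqueness. By Proposition \ref{obl} and the maximum principle, $(\sigma,g)\mapsto T_\sigma g$ is continuous and compact. Its fixed points are the traces of the solutions of (\ref{Z}), so they form a bounded set.

The map $T_0$ is affine. Its linear part multiplies $\cos2j\theta$ by $2/(2j+1)\ne1$. Hence $I-T_0$ has nonzero Leray--Schauder degree on large balls, and (\ref{Z}) has a solution for $\sigma=1$.

Let $Z$ be a ${\cal C}^1(\overline D)$ limit of these solutions as $\delta\to0$, and let $V=Z+b$. Then $V$ is a solution in $D^+$. It satisfies the boundary conditions, since $Z$ is even in $p_1$ and $b=p_1$ near $\partial D$. It is ${\cal C}^{2,\gamma}$ near the arc, corners included, because $Z$ is. Along the rest of the diameter we apply Proposition \ref{obl}.

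\medskip
{\bf Step 2. Signs.} On the diameter $\partial_1U=-|p_2|\psi'(|p_2|)\le0$, and $U$ is not constant. By the strong maximum principle and Hopf's lemma, $U$ attains its minimum only on the arc. So $U>0$ for $|p|<1$, and $\beta>0$ on the open arc.

By the formula (\ref{arc}), $\partial_{12}V\ge0$ on the arc of $\partial Q$. On the two radii $\partial_{12}V$ equals $0$ and $\psi'$. Since $\nabla\partial_1V$ is quasiregular, $\partial_{12}V\ge0$ in $Q$.

\medskip
{\bf Step 3. The limit.} Divide $V$ by $V(0)=U(0)>0$, and let $s_1,s_2\to s$. Outside the segments $\{p_1=0,\ s_1\le|p_2|\le s_2\}$, the function $V$ minus a multiple of $p_1$ extends locally to a solution by even reflection. Subtracting this multiple does not change $U$.

So Harnack's inequality, the gradient estimate and Lemma \ref{plane}(ii) apply to the even extension of $U$. They bound $U$ and $\nabla U$ on compact subsets of $\overline D\setminus\{\pm se_2\}$. By (\ref{DU}) they bound $D^2V$ there, except near the origin, where we use the maximum principle for $\partial_{ij}V$.

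Since $V(0)=1$ and $\nabla V(0)=0$, we get local ${\cal C}^2$ bounds, and then local ${\cal C}^{2,\gamma}$ bounds. A subsequence converges. The limit satisfies $U\ge0$ and $U(0)=1$, so $U>0$ for $|p|<1$. The other properties pass to the limit.\hfill$\Box$

\bigskip
\noindent{\em Proof of Lemma \ref{sing}.} We may assume that $q=-e_2$. The discs $D_r=(D-q)/r$ increase to the upper half-plane as $r\to0$. On $D_r$ set
$$W_r(z)=\frac{V(q+rz)-c_r\,(q+rz)\cdot e_2}{r\mu(r)},$$
with $c_r$ chosen so that $W_r(e_2)=0$. Then $W_r$ is a solution, and
\begin{equation}\label{Wr}
rW_r+(e_2-rz)\cdot\nabla W_r=\frac{U(q+rz)}{\mu(r)} .
\end{equation}
In particular $\nabla W_r(e_2)=e_2/(1-r)$, and $W_r$ satisfies a homogeneous oblique condition on $\partial D_r\setminus\{0\}$.

Harnack's inequality, Lemma \ref{plane}(ii) and (\ref{DU}) bound $D^2W_r$ on each set $\overline{D_r}\cap\{1/k\le|z|\le k\}$, uniformly for small $r$. By Proposition \ref{obl}, a subsequence converges in ${\cal C}^2$ up to the boundary, after flattening it, locally away from $0$.

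The limit $W$ is a solution in the upper half-plane. It satisfies $z_1\partial_1W\ge0$, $\partial_2W\ge0$, $\nabla W(e_2)=e_2$, and $\partial_2W=0$ for $z_2=0$, $z\ne0$. Its even extension is a solution in $\R^2\setminus\{0\}$ which is nondecreasing along rays. So it is bounded above near $0$ and below near infinity. By Proposition \ref{liou} it is radial, and (\ref{alg}) gives
$$\nabla W(z)=z/|z|^{1+\omega}.$$
The limit is thus unique, and the whole family converges.

On $|z|=1$ this gives the expansion of $\partial_1V$. By (\ref{Wr}), $U(q+rz)/\mu(r)$ converges to $z_2/|z|^{1+\omega}$ in ${\cal C}^1$ up to the boundary, where it vanishes. This gives the expansion of $U$. It also shows that $\mu(tr)/\mu(r)\to t^{-\omega}$ uniformly for $t\in[1,2]$, whence $\mu(r)=r^{-\omega+o(1)}$.

In particular $|\partial_1V|+U\to\infty$ at $q$. Since $U>0$, the quotient $V/|p|$ decreases along rays, so $V$ is bounded above. Then $U\le C+|\nabla V|$, and therefore $|\nabla V|\to\infty$.\hfill$\Box$

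\begin{thebibliography}{99}
\bibitem{ASS} S. N. Armstrong, B. Sirakov, C. K. Smart, {\em Fundamental solutions of homogeneous fully nonlinear elliptic equations}, Comm. Pure Appl. Math. 64 (2011); numbering as in arXiv:0910.4002.
\bibitem{AIM} K. Astala, T. Iwaniec, G. Martin, {\em Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.
\bibitem{BSS} G. R. Baker, P. G. Saffman, J. S. Sheffield, {\em Structure of a linear array of hollow vortices of finite cross-section}, J. Fluid Mech. 74 (1976).
\bibitem{Bi} Y. Bi, {\em Minimal surfaces with density two at infinity}, arXiv:2611.08212.
\bibitem{BD} I. Birindelli, F. Demengel, {\em Overdetermined problems for fully non linear operators}, arXiv:1105.5603.
\bibitem{CC} L. Caffarelli, X. Cabr\'e, {\em Fully nonlinear elliptic equations}, AMS Colloquium Publications 43, 1995.
\bibitem{GT} D. Gilbarg, N. S. Trudinger, {\em Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.
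\bibitem{HHP} L. Hauswirth, F. H\'elein, F. Pacard, {\em On an overdetermined elliptic problem}, Pacific J. Math. 250 (2011).
\bibitem{IS} C. Imbert, L. Silvestre, {\em $C^{1,\alpha}$ regularity of solutions of some degenerate fully non-linear elliptic equations}, Adv. Math. 233 (2013).
\bibitem{KLT} D. Khavinson, E. Lundberg, R. Teodorescu, {\em An overdetermined problem in potential theory}, Pacific J. Math. 265 (2013).
\bibitem{KKS} N. Korevaar, R. Kusner, B. Solomon, {\em The structure of complete embedded surfaces with constant mean curvature}, J. Differential Geom. 30 (1989).
\bibitem{LZ} D. Li, K. Zhang, {\em Regularity for fully nonlinear elliptic equations with oblique boundary conditions}, Arch. Ration. Mech. Anal. 228 (2018).
\bibitem{LT} G. M. Lieberman, N. S. Trudinger, {\em Nonlinear oblique boundary value problems for nonlinear elliptic equations}, Trans. Amer. Math. Soc. 295 (1986).
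\bibitem{MW} W. H. Meeks III, M. Wolf, {\em Minimal surfaces with the area growth of two planes: the case of infinite symmetry}, J. Amer. Math. Soc. 20 (2007).
\bibitem{Mi} P. Mira, {\em Overdetermined elliptic problems in topological disks}, J. Differential Equations 264 (2018).
\bibitem{Mo} C. B. Morrey, {\em Multiple integrals in the calculus of variations}, Springer, 1966, Chapter 6.
\bibitem{Sc} R. Schoen, {\em Uniqueness, symmetry, and embeddedness of minimal surfaces}, J. Differential Geom. 18 (1983).
\bibitem{Se} J. Serrin, {\em A symmetry problem in potential theory}, Arch. Rational Mech. Anal. 43 (1971).
\bibitem{SS2} L. Silvestre, B. Sirakov, {\em Boundary regularity for viscosity solutions of fully nonlinear elliptic equations}, Comm. Partial Differential Equations 39 (2014).
\bibitem{SS} L. Silvestre, B. Sirakov, {\em Overdetermined problems for fully nonlinear elliptic equations}, Calc. Var. Partial Differential Equations 54 (2015).
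\bibitem{Si} B. Sirakov, {\em Overdetermined problems for nonsmooth fully nonlinear elliptic equations}, arXiv:2612.35799.
\bibitem{T} M. Traizet, {\em Classification of the solutions to an overdetermined elliptic problem in the plane}, Geom. Funct. Anal. 24 (2014).
\end{thebibliography}

\end{document}
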